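\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\Av}{Av}
\title{On badly approximable numbers for multiplicative semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Using the method of Peres and Schlag, Moshchevitin proved that for any targets $\gamma_s$ there is a real $\alpha$ with $\|s\alpha-\gamma_s\|\gg1/(\log s\log\log s)$ for all large $s=2^m3^n$. We show that all these multiples with $s\le X$ can be kept at distance $\gg1/\log X$ from their targets, and that this order is optimal. For a semigroup with $k\ge2$ multiplicatively independent generators, the optimal order is $(\log X)^{1-k}$. When the generators have a common factor, we obtain the optimal bound $\|s\alpha-\gamma_s\|\gg(\log s)^{1-k}$ on the whole semigroup, for a set of $\alpha$ of full Hausdorff dimension. For coprime generators, we obtain this last bound only on cones of exponents. The proofs use a two-sided form of the distortion method for covering systems, which bounds the conditional density of a block of digits both given the earlier digits and given the later ones.
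\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

Let $k\ge2$, let $a_1,\ldots,a_k\ge2$ be multiplicatively independent integers, and put
\[
\Sigma=\{a_1^{n_1}\cdots a_k^{n_k}:n_1,\ldots,n_k\ge0\}.
\]
A \emph{system of targets} is a family $\gamma=(\gamma_s)_{s\in\Sigma}$ of real numbers. We write $\|x\|$ for the distance from $x$ to the nearest integer.

Furstenberg~\cite{Fur} proved in 1967 that $\Sigma\alpha$ is dense modulo $1$ for every irrational $\alpha$, and Bourgain, Lindenstrauss, Michel, and Venkatesh~\cite{BLMV} made this effective. The opposite problem asks how far the points $s\alpha$ can be kept from $0$, or from any prescribed targets.

Peres and Schlag~\cite{PS} introduced a variant of the local lemma for the corresponding problem of Erd\H{o}s on lacunary sequences. Moshchevitin~\cite{Mos1,Mos2} applied it to the Furstenberg sequence $s=2^m3^n$ and found, for any targets, a number $\alpha$ with
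\begin{equation}\label{eq:old}
\|s\alpha-\gamma_s\|\gg\frac1{\log s\,\log\log s}\qquad(s\ge3).
\end{equation}
Whether bounds of this type are optimal is among the questions raised in~\cite{Mos2}. The factor $\log\log s$ arises because each condition involves that many consecutive digits of $\alpha$, and the method applies a union bound across them. Our first theorem removes this factor on every finite range and determines the true order of magnitude.

\begin{theorem}\label{thm:finite}
There are constants $c,C>0$, depending only on $\Sigma$, with the following properties.
\begin{enumerate}
\item[(i)] For every system of targets and every $X\ge3$, there is a real $\alpha$ such that
\[
\min_{s\in\Sigma,\ s\le X}\|s\alpha-\gamma_s\|\ge c(\log X)^{1-k}.
\]
\item[(ii)] There is a system of targets for which this minimum is at most $C(\log X)^{1-k}$ for all real $\alpha$ and all $X\ge3$.
\end{enumerate}
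\end{theorem}

For $k=2$ and $\gamma=0$, Badziahin and Harrap~\cite{BH} proved that the numbers satisfying $\|s\alpha\|\gg(\log s)^{-1-\varepsilon}$ on $\Sigma\setminus\{1\}$ form a Cantor-winning set, and hence a set of full Hausdorff dimension. Our next theorem reaches the exponent $1$, with no further factor, whenever the generators are not coprime.

\begin{theorem}\label{thm:infinite}
Suppose that $\gcd(a_1,\ldots,a_k)>1$. For every system of targets, the set
\[
\Bigl\{\alpha\in[0,1]:\inf_{s\in\Sigma,\ s>1}(\log s)^{k-1}\|s\alpha-\gamma_s\|>0\Bigr\}
\]
has Hausdorff dimension $1$. There is a system of targets for which the set becomes empty if $(\log s)^{k-1}$ is replaced by any positive function that is $o((\log s)^{k-1})$.
\end{theorem}

Both lower bounds are special cases of the following result.

\begin{theorem}\label{thm:main}
Let $p$ be a prime dividing $a_1\cdots a_k$, let $R\ge2$, and let $0<\varepsilon<1$. There are $c>0$ and $N_0$ such that the following holds for every integer $N\ge N_0$ and every system of targets. The set of $\alpha\in[0,1]$ for which
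\[
\|s\alpha-\gamma_s\|\ge c(N+\log_ps)^{1-k}
\]
for all $s\in\Sigma$ with $N+\log_ps\le R(N+v_p(s))$ has Hausdorff dimension at least $1-\varepsilon$.
\end{theorem}

\begin{remark}
For each fixed $\rho>0$, Theorem~\ref{thm:main} gives a set of $\alpha$ of full dimension with $\|2^m3^n\alpha\|\gg1/(m+n+1)$ on the cone $n\le\rho m$. We do not prove this on the whole quadrant. Thus the dimension statement of Theorem~\ref{thm:infinite} for coprime generators, including $2$ and $3$, is left open. Our argument needs the forbidden arcs with a given value of $v_p(s)$ to have bounded total measure, and this fails on the quadrant. Theorem~\ref{thm:finite} has no such restriction.
\end{remark}

A similar iterated logarithm occurs in the work of Badziahin and Velani~\cite{BV} and of Badziahin~\cite{Bad} on the mixed and classical Littlewood problems.

\medskip
\noindent\textbf{Notation.}
We write $v_p(s)$ for the exponent of $p$ in $s$ and put $e(x)=e^{2\pi ix}$. The letters $I,J$ denote intervals $[i,j]$ of positive integers, with $[i,j]=\varnothing$ if $j<i$, and $|I|$ is the number of elements of $I$. We put $x_+=\max\{x,0\}$. In Sections~\ref{sec:blocks}--\ref{sec:main}, implied constants depend only on $\Sigma,p,R$. Each $o(1)$ tends to $0$ as $N\to\infty$, uniformly in the targets and in all indices, with the other parameters fixed.

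\medskip
\noindent\textbf{Proof strategy.}
We use the distortion method, developed for covering systems by Balister, Bollob\'as, Morris, Sahasrabudhe, and Tiba~\cite{BBMST} following Hough~\cite{Hough}. It moves mass away from the covered part of each fibre while preserving the law of the earlier coordinates. As in Dai, Li, Li, and Yi~\cite{DLLY}, we retain the dependence of the new density on the covered proportion, in place of a uniform bound.

Our coordinates are blocks of base-$p$ digits. In Section~\ref{sec:blocks}, we assign each $s$ to an interval of blocks. Its left end is determined by $v_p(s)$ and its right end by $\log s$. We also show that the relevant frequencies are well separated at both ends.

In Section~\ref{sec:distortion}, we distort the joint law of the two end blocks of each interval and preserve both of their conditional marginals. Building a measure from such pair couplings is the vine construction used in statistics~\cite{BC}. The resulting measure has bounded conditional densities in both directions.

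In Section~\ref{sec:densities}, these two bounds allow two applications of Bessel's inequality, one at each end. Together they show that the construction fails only on a set of small measure. The theorems are deduced in Sections~\ref{sec:main} and~\ref{sec:final}.

\section{Blocks and Fourier estimates}\label{sec:blocks}

In this section, we set up the coordinates and prove the arithmetic estimates. Fix $p,R,\varepsilon$, and $\gamma$ as in Theorem~\ref{thm:main}. We first choose $K\ge1/\varepsilon$ large in terms of $\Sigma$ and $p$, then $c>0$ small, and finally $N$ large. Put
\[
S=\{s\in\Sigma:N+\log_ps\le R(N+v_p(s))\},\qquad
\psi(s)=c(N+\log_ps)^{1-k}.
\]

\subsection{Blocks of digits}
For $l\ge1$, let
\[
N_l=N+l,\qquad L_l=\lceil K\log_pN_l\rceil,\qquad b_l=L_1+\cdots+L_l,
\]
and put $b_0=0$. We work on the space of sequences $(X_l)_{l\ge1}$ with $X_l\in\{0,\ldots,p^{L_l}-1\}$, and set
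\[
\alpha=\sum_{l\ge1}X_lp^{-b_l},\qquad \alpha_I=\sum_{l\in I}X_lp^{-b_l}.
\]
Let $\F_I$ be the $\sigma$-algebra generated by the $X_l$ with $l\in I$. The operator $\Av_I$ takes the uniform average over these coordinates, with the others fixed. We use the same notation for any finite set of indices, and write $\Av_l$ for a single index.

For $s\in S$, let $i(s)$ be the least $i$ with $b_i>v_p(s)$, and let $j(s)$ be the least $j$ with $sp^{-b_j}\le\psi(s)$. Then $1\le i(s)\le j(s)$. Put
\[
S_I=\{s\in S:[i(s),j(s)]=I\},\qquad \Psi_I=\sum_{s\in S_I}\psi(s).
\]
For $s\in S_I$, the blocks before $I$ contribute an integer to $s\alpha$, and those after $I$ contribute at most $\psi(s)$. Hence
\begin{equation}\label{eq:truncate}
\|s\alpha-s\alpha_I\|\le\psi(s).
\end{equation}

\begin{lemma}\label{lem:sizes}
If $s\in S_{[i,j]}$, then both $N_i$ and $N_j$ equal $(N+\log_ps)^{1+o(1)}$. Moreover,
\[
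\Psi_{[i,j]}\le N_j^{-1+o(1)},\qquad
\sum_{j\ge l}\Psi_{[l,j]}\ll cL_l,\qquad
\sum_{i\le l}\Psi_{[i,l]}\ll cL_l.
\]
\end{lemma}

\begin{proof}
With $T=N+\log_ps$, the first assertion follows from
\[
N_i\le N_j\le N+b_{j-1}+1\le T+\log_p(1/\psi(s))+1\le2T,
\qquad T\le R(N+b_i)\le RN_iL_i.
\]

We may assume that $p\mid a_1$. By multiplicative independence, the vectors $(v_p(a_1),\log a_1)$ and $(v_p(a_2),\log a_2)$ are linearly independent. Fixing the other $k-2$ exponents, we see that $O((t+1)^{k-2})$ elements of $\Sigma$ satisfy $v_p(s)=m$ and $\lfloor\log_ps\rfloor=t$. The sum of $\psi$ over these elements is $O(c/(N+t))$.

On $S$ we have $m\le t\le R(N+m)$. The sum of $\psi$ over $S$ is therefore $O(c)$ when $m$ is fixed, and also when $t$ is fixed. The condition $i(s)=i$ allows $L_i$ values of $m$. Since $\psi$ is decreasing, the condition $j(s)=j$ allows at most $L_j+1$ values of $t$. The three bounds follow.
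\end{proof}

Put $H_s=\lfloor1/(4\psi(s))\rfloor$, and define
\[
F_s(x)=\frac{\pi^2}4\left(\frac{\sin\pi H_sx}{H_s\sin\pi x}\right)^2
=\sum_{|h|<H_s}\widehat F_s(h)e(hx),\qquad
g_I=\sum_{s\in S_I}F_s(s\alpha_I-\gamma_s).
\]
This multiple of the Fej\'er kernel satisfies $0\le\widehat F_s(h)\le20\psi(s)$, and $F_s(x)\ge1$ when $\|x\|\le2\psi(s)$. By~\eqref{eq:truncate},
\begin{equation}\label{eq:goal}
g_I<1\quad\Longrightarrow\quad\|s\alpha-\gamma_s\|\ge\psi(s)\ \text{ for all }s\in S_I.
\end{equation}

\begin{lemma}\label{lem:average}
For $I=[i,j]\ne\varnothing$, both $\Av_{I\cap[i,i+1]}g_I$ and $\Av_{I\cap[j-1,j]}g_I$ are $O(\Psi_I)$ at every point.
\end{lemma}

\begin{proof}
Let $s\in S_I$ and $l=\min\{i+1,j\}$. As $X_i,\ldots,X_l$ vary, $s\alpha_{[i,l]}$ is uniformly distributed on the subgroup of $\mathbb R/\mathbb Z$ of order $p^{b_l-v_p(s)}$. This order is at least $p^{b_j}/s$ if $l=j$, and at least $p^{L_{i+1}}$ otherwise. In both cases it exceeds $H_s$. The first average of the term indexed by $s$ is thus $\widehat F_s(0)$.

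For the second average, we may assume that $j>i$. As $X_{j-1}$ and $X_j$ vary, $s\alpha_I$ runs through a progression of $n=p^{L_{j-1}+L_j}$ terms with difference $\theta=sp^{-b_j}\le\psi(s)$. Minimality of $j$ gives $n\theta>p^{L_{j-1}}\psi(s)\ge1$. An arc of length $\psi(s)$ therefore contains at most
\[
(n\theta+2)(\psi(s)/\theta+1)\le6n\psi(s)
\]
terms. Since $F_s(x)\ll\min\{1,\psi(s)^2\|x\|^{-2}\}$, the average is $O(\psi(s))$.
\end{proof}

\subsection{Separation of the frequencies}
Let $\mathcal R_l$ be the set of pairs $(s,h)$ with $s\in S$, $0<|h|<H_s$, and $i(s)=l$. Define $\mathcal C_l$ in the same way with $j(s)=l$. Both sets are finite by Lemma~\ref{lem:sizes}.

We use the following consequence of the bounds for linear forms in logarithms of Baker and W\"ustholz~\cite{BW} and Yu~\cite{Yu}. There is $C_0=C_0(\Sigma,p)$ such that, for $v\in\{p,\infty\}$, $B\ge3$, and integers $n_l$ with $0<\max_l|n_l|\le B$,
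\begin{equation}\label{eq:baker}
|a_1^{n_1}\cdots a_k^{n_k}-1|_v\ge B^{-C_0}.
\end{equation}
The next proof combines this with a product-set argument of the kind used in~\cite{BKS}.

\begin{lemma}\label{lem:frequencies}
Each residue class modulo $p^{b_{l+2}}$ contains $hs$ for at most $N_l^{1/4}$ pairs $(s,h)\in\mathcal R_l$. For $l\ge3$, each real interval of length $p^{b_{l-3}}$ contains $hs$ for at most $N_l^{1/4}$ pairs $(s,h)\in\mathcal C_l$.
\end{lemma}

\begin{proof}
Write $M=N_l$, and let $\mathcal P$ be the set of pairs to be counted. For these pairs, $|h|\le1/\psi(s)\le M^k$, and the exponents of $s$ are at most $M^{1+o(1)}$.

In the first case, take $v=p$ and note that $v_p(hs)\le b_l+k\log_pM$. In the second case, take $v=\infty$ and note that $|hs|>\psi(s)p^{b_{l-1}}$. In either case, any two pairs in $\mathcal P$ satisfy
\begin{equation}\label{eq:close}
\left|\frac{hs}{h's'}-1\right|_v\le M^k(M-2)^{-2K}\le M^{-K}.
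\end{equation}
If $K>2C_0$, then \eqref{eq:baker} shows that $h=h'$ implies $s=s'$. Thus a pair in $\mathcal P$ is determined by $h$.

Put $r=5k$ and consider $r$-tuples from $\mathcal P$. The product $s_1\cdots s_r$ takes at most $M^{k+o(1)}$ values. Suppose that two tuples give the same value, and let $u,u'$ be their products $h_1\cdots h_r$. By~\eqref{eq:close}, $|u/u'-1|_v\le2rM^{-K}$. On the other hand, $u\ne u'$ would imply $|u/u'-1|_v\ge1/(2M^{kr})$. Hence $u=u'$ if $K>kr$.

It follows that $h_1\cdots h_r$ takes at most $M^{k+o(1)}$ values. By the divisor bound, each value comes from at most $M^{o(1)}$ tuples. Therefore $|\mathcal P|\le M^{1/5+o(1)}$.
\end{proof}

\begin{corollary}\label{cor:bessel}
For all complex coefficients $z_{s,h}$,
\begin{align}
\Av_{[l,l+2]}\Bigl|\sum_{(s,h)\in\mathcal R_l}z_{s,h}e(hs\alpha_{[l,l+2]})\Bigr|^2
&\ll N_l^{1/4}\sum|z_{s,h}|^2,\label{eq:left}\\
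\Av_{[l-2,l]}\Bigl|\sum_{(s,h)\in\mathcal C_l}z_{s,h}e(hs\alpha_{[l-2,l]})\Bigr|^2
&\ll N_l^{1/4}\sum|z_{s,h}|^2\qquad(l\ge3).\label{eq:right}
\end{align}
\end{corollary}

\begin{proof}
In~\eqref{eq:left}, we have $\alpha_{[l,l+2]}=yp^{-b_{l+2}}$, where $y$ is uniform modulo $p^{b_{l+2}-b_{l-1}}$. Since $p^{b_{l-1}}\mid s$, the exponentials are characters of this cyclic group, indexed by $hs$ modulo $p^{b_{l+2}}$. Orthogonality and Lemma~\ref{lem:frequencies} give the bound.

In~\eqref{eq:right}, we have $\alpha_{[l-2,l]}=yp^{-b_l}$ with $0\le y<n=p^{b_l-b_{l-3}}$. The frequencies $hsp^{-b_l}$ lie in $[-1/4,1/4]$. By Lemma~\ref{lem:frequencies}, they split into $O(N_l^{1/4})$ families that are $1/n$-separated modulo $1$. For each family, the large sieve~\cite{Mon} gives
\[
\frac1n\sum_{0\le y<n}\Bigl|\sum_\xi z_\xi e(\xi y)\Bigr|^2\le2\sum_\xi|z_\xi|^2.
\]
The Cauchy--Schwarz inequality over the families completes the proof.
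\end{proof}

\section{Two-sided distortion}\label{sec:distortion}

The aim of this section is to construct a measure that avoids the events $g_I\ge1$ for as long as its conditional densities remain small.

\subsection{A distortion with two prescribed marginals}

\begin{lemma}\label{lem:coupling}
Let $\nu,\nu'$ be probability measures on finite sets, and suppose that $\nu(U),\nu'(U')\ge1/2$. Let $D\subseteq U\times U'$ have sections satisfying $\nu'(D_x),\nu(D^y)\le1/40$ for all $x,y$. Then there is a function $w$, equal to $0$ on $D$ and to $1$ outside $U\times U'$, such that for all $x,y$,
\[
\int w(x,\cdot)\,d\nu'=\int w(\cdot,y)\,d\nu=1,\qquad
0\le w(x,y)\le1+8\nu'(D_x)+8\nu(D^y).
\]
\end{lemma}

\begin{proof}
For $(x,y)\in D$, let $\mathcal A(x,y)$ consist of the $(x',y')\in U\times U'$ for which none of $(x,y')$, $(x',y)$, $(x',y')$ lies in $D$. Its measure is at least $1/4-3/40>1/8$. Let $\pi(x,y,x',y')$ be the reciprocal of this measure when $(x,y)\in D$ and $(x',y')\in\mathcal A(x,y)$, and zero otherwise. Define
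\[
\begin{aligned}
w(x,y)=1+\iint\bigl\{&\pi(x,y',x',y)+\pi(x',y,x,y')\\
&-\pi(x,y,x',y')-\pi(x',y',x,y)\bigr\}\,d\nu(x')\,d\nu'(y').
\end{aligned}
\]
The four terms cancel in pairs on integrating over either $x$ or $y$. All four vanish outside $U\times U'$. The third integrates to $\mathbf1_D(x,y)$, and the other three vanish on $D$. The first, second, and fourth integrals are at most $8\nu'(D_x)$, $8\nu(D^y)$, and $8(\nu\times\nu')(D)\le1/5$, respectively.
\end{proof}

\subsection{Construction of the measure}
Put $\Lambda_l=N_l^{1/100}$. We shall define an $\F_J$-measurable weight $0\le w_J\le2$ for each nonempty interval $J$. Write
\[
P_{[i,j]}=\prod_{l=i}^jw_{[i,l]},\qquad Q_{[i,j]}=\prod_{l=i}^jw_{[l,j]},
\]
with empty products equal to $1$. The weights will satisfy, at every point,
\begin{equation}\label{eq:invariant}
\Av_iP_{[i,j]}=\Av_jQ_{[i,j]}=1,\qquad
P_{[i,j]}\le2\Lambda_i,\qquad Q_{[i,j]}\le2\Lambda_j.
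\end{equation}
The densities $\prod_{J\subseteq I}w_J$ are then consistent under deletion of either end of $I$, so they define a probability measure $\mu$. Under $\mu$, the density of $X_i$ given $\F_{[i+1,j]}$ is $P_{[i,j]}$, and the density of $X_j$ given $\F_{[i,j-1]}$ is $Q_{[i,j]}$. All densities are relative to uniform measure.

A condition assigned to $I$ may be almost decided before an end block of $I$ is revealed. We therefore introduce its predicted values. For $J\subseteq I$, possibly empty, put
\begin{equation}\label{eq:f}
f_{I,J}=\Av_{I\setminus J}\Bigl(g_I\prod_{\substack{J'\subseteq I,\ J'\not\subseteq J\\|J'|\le|I|-3}}w_{J'}\Bigr).
\end{equation}
This is $\F_J$-measurable, and $f_{I,I}=g_I$. For nonempty $[i,j]\subseteq I$, the definition gives
\begin{equation}\label{eq:tower}
f_{I,[i,j-1]}=\Av_j\Bigl(f_{I,[i,j]}\prod_{\substack{i\le l\le j\\j-l+1\le|I|-3}}w_{[l,j]}\Bigr).
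\end{equation}
The product here is one of the densities $Q$. The symmetric identity holds at the left end.

Suppose that \eqref{eq:invariant} holds for intervals of length at most $|I|-3$, where $I=[i,j]$. If $J$ is empty, or omits the first two or the last two elements of $I$, then
\begin{equation}\label{eq:crude}
f_{I,J}\ll\Lambda_j^2\Psi_I=o(1).
\end{equation}
Indeed, when exactly the two end elements are omitted, the product in~\eqref{eq:f} consists of at most two densities, and Lemma~\ref{lem:average} applies. That lemma also covers $|I|=1$. Further averaging by~\eqref{eq:tower} preserves the bound.

We now define the weights by induction on the length. Let $J=[i,j]$, and suppose that all shorter intervals have been treated. Put $A=200$ and
\[
G_J=\sum_{\sigma,\tau\in\{0,1\}}A^{\sigma+\tau}f_{[i-\sigma,j+\tau],J},\qquad
D_J=\{G_J\ge1\},
\]
where the terms with $\sigma=1$ are omitted if $i=1$. Only weights of length at most $|J|-1$ occur in $G_J$. Note that $G_J\ge g_J$. Set $D_\varnothing=\varnothing$ and
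\[
r_J=\Av_j(Q_{[i+1,j]}G_J),\qquad r'_J=\Av_i(P_{[i,j-1]}G_J).
\]
For each $I=[i-\sigma,j+\tau]$, the density $Q_{[i+1,j]}$ is the product in~\eqref{eq:tower} times at most two further weights. Hence
\begin{equation}\label{eq:r}
r_J\le4\sum_{\sigma,\tau}A^{\sigma+\tau}f_{[i-\sigma,j+\tau],[i,j-1]},\qquad
r'_J\le4\sum_{\sigma,\tau}A^{\sigma+\tau}f_{[i-\sigma,j+\tau],[i+1,j]},
\end{equation}
the second bound following by symmetry. In the first bound, the terms with $\tau=1$ are $o(1)$ by~\eqref{eq:crude}. The terms with $\tau=0$ contribute at most $4G_{[i,j-1]}/A$ if $j>i$, and $o(1)$ if $j=i$. The second bound is treated likewise, so
\begin{equation}\label{eq:light}
r_J\le\frac1{40}\ \text{ outside }D_{[i,j-1]},\qquad
r'_J\le\frac1{40}\ \text{ outside }D_{[i+1,j]}.
\end{equation}

If $i=j$, then $D_J$ has uniform measure at most $r_J\le1/40$. We let $w_J$ be the density of the uniform measure on its complement.

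If $i<j$, fix $X_{i+1},\ldots,X_{j-1}$. Let $\nu$ be the law of $X_i$ with density $P_{[i,j-1]}$, and let $\nu'$ be the law of $X_j$ with density $Q_{[i+1,j]}$. Put
\[
U=\{X_i:P_{[i,j-1]}\le\Lambda_i,\ G_{[i,j-1]}<1\},\qquad
U'=\{X_j:Q_{[i+1,j]}\le\Lambda_j,\ G_{[i+1,j]}<1\}.
\]
If $\nu(U),\nu'(U')\ge1/2$, define $w_J$ on this fibre by Lemma~\ref{lem:coupling}, with $D=D_J\cap(U\times U')$. The hypothesis on the sections follows from~\eqref{eq:light} and Markov's inequality. Otherwise, put $w_J=1$ on the fibre.

The two marginal identities give the equalities in~\eqref{eq:invariant}. The inequalities persist because $w_J\le2$, and $w_J=1$ whenever $P_{[i,j-1]}>\Lambda_i$ or $Q_{[i+1,j]}>\Lambda_j$. This completes the construction. In all cases,
\begin{equation}\label{eq:w}
w_J\le\min\{2,\,1+8r_J+8r'_J\}.
\end{equation}

\subsection{The non-covering criterion}
Define
\[
E_l=\{P_{[l,j]}>\Lambda_l\text{ for some }j\},\qquad
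E'_l=\{Q_{[i,l]}>\Lambda_l\text{ for some }i\}.
\]

\begin{lemma}\label{lem:criterion}
We have $\mu\bigl(\bigcup_JD_J\bigr)\le5\sum_{l\ge1}\bigl(\mu(E_l)+\mu(E'_l)\bigr)$.
\end{lemma}

\begin{proof}
By Doob's maximal inequality, the event that $\mu(E_l\mid\F_{[l+1,j]})>1/4$ for some $j\ge l$ has measure at most $4\mu(E_l)$. Similarly, the event that $\mu(E'_l\mid\F_{[i,l-1]})>1/4$ for some $i\le l$ has measure at most $4\mu(E'_l)$. Discard these events, the events $E_l$ and $E'_l$, and the null set on which some weight vanishes. We show by induction on $|J|$ that a remaining point lies outside $D_J$.

This is clear for $|J|=1$. For $J=[i,j]$ with $i<j$, the measure $\nu$ above is the conditional law of $X_i$ given $\F_{[i+1,j-1]}$. Thus $\nu(P_{[i,j-1]}>\Lambda_i)\le1/4$. Since the point is outside $D_{[i+1,j-1]}$, \eqref{eq:light} gives
\[
\nu(D_{[i,j-1]})\le2r'_{[i,j-1]}\le1/20.
\]
Hence $\nu(U)\ge1/2$, and likewise $\nu'(U')\ge1/2$. The point has $X_i\in U$ and $X_j\in U'$, because it lies outside $E_i$, $E'_j$, $D_{[i,j-1]}$, and $D_{[i+1,j]}$. As $w_J>0$ at the point, it is not in $D_J$.
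\end{proof}

\section{Bounds for the conditional densities}\label{sec:densities}

In this section, we show that the events $E_l$ and $E'_l$ are rare. We first prove a concentration inequality and then verify its hypothesis by a second-moment estimate.

\subsection{A concentration inequality}
The following lemma adapts the argument of Khas'minskii~\cite{Kha}. The variables $V_n$ need not be adapted.

\begin{lemma}\label{lem:concentration}
Let $(\G_n)$ be a filtration, and let $n$ range over a finite interval partitioned into consecutive intervals $\mathcal J_1,\ldots,\mathcal J_u$. Suppose that $Z_n\in[0,1]$ is $\G_n$-measurable, that $V_n\ge0$ is integrable, and that
\[
\E(Z_n\mid\G_{n-3})\le\E(V_n\mid\G_{n-3}).
\]
Then, for $\kappa,y>0$,
\[
\mathbb P\Bigl(\sum_nZ_n>3y+1\Bigr)\le3\cdot2^u\Bigl(1+\frac1{2\kappa}\Bigr)^{-y}
+\sum_{q=1}^u\E\Bigl(\sum_{n\in\mathcal J_q}V_n-\kappa\Bigr)_+.
\]
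\end{lemma}

\begin{proof}
For $n\in\mathcal J_q$, put
\[
V'_n=\frac{\kappa V_n}{\max\{\kappa,\sum_{l\in\mathcal J_q}V_l\}},\qquad
Z'_n=Z_n\frac{\E(V'_n\mid\G_{n-3})}{\E(V_n\mid\G_{n-3})},
\]
with $0/0=0$. Then $\sum_{n\in\mathcal J_q}V'_n\le\kappa$ and $\E(Z'_n\mid\G_{n-3})\le\E(V'_n\mid\G_{n-3})$. Also $\E(Z_n-Z'_n)\le\E(V_n-V'_n)$. By Markov's inequality, the last sum in the statement bounds the probability that $\sum_n(Z_n-Z'_n)>1$.

Now restrict all indices to one residue class modulo $3$. For any $n_0$ in this class,
\[
\sum_{n\in\mathcal J_q,\ n>n_0}\E(Z'_n\mid\G_{n_0})\le\kappa.
\]
Let $n_0+3$ be the first index in $\mathcal J_q$. Summing successively over the largest index shows that the $r$-th elementary symmetric function of $(Z'_n)_{n\in\mathcal J_q}$ has conditional expectation at most $\kappa^r$ given $\G_{n_0}$. With $\theta=1/(2\kappa)$, it follows that
\[
\E\Bigl(\prod_{n\in\mathcal J_q}(1+\theta Z'_n)\Bigm|\G_{n_0}\Bigr)\le2.
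\]
Apply this for $q=u,\ldots,1$, and use $(1+\theta)^z\le1+\theta z$ on $[0,1]$. We obtain $\E(1+\theta)^{\sum Z'_n}\le2^u$. Markov's inequality for each of the three classes finishes the proof.
\end{proof}

\subsection{The second-moment estimate}
From here on, expectations are taken under $\mu$. For $I=[i,j]$ with $|I|\ge7$, put
\[
\begin{aligned}
W_I&=\Av_{[j-2,j]}\bigl(g_I\,Q_{[i+3,j-2]}Q_{[i+3,j-1]}Q_{[i+3,j]}\bigr),\\
W'_I&=\Av_{[i,i+2]}\bigl(g_I\,P_{[i+2,j-3]}P_{[i+1,j-3]}P_{[i,j-3]}\bigr).
\end{aligned}
\]
Thus three end blocks are integrated against their conditional law given $\F_{[i+3,j-3]}$. Let
\[
\omega_I=\sum_{s\in S_I}\widehat F_s(0)\le20\Psi_I.
\]
For each $i$, call the family of these intervals $I$ with left end $i$ a \emph{row}. For each $j$, call the family with right end $j$ a \emph{column}. In each row, only finitely many sets $S_I$ are nonempty.

\begin{proposition}\label{prop:variance}
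Partition each row into parts $\mathcal J$ in any deterministic way. Summing over all parts of all rows, we have
\[
\sum_{\mathcal J}\E\Bigl|\sum_{I\in\mathcal J}(W_I-\omega_I)\Bigr|^2\ll N^{-2/5}.
\]
The same bound holds for partitions of the columns, with $W'_I$ in place of $W_I$.
\end{proposition}

\begin{proof}
Only elements $s\in S_I$ with $|I|\ge7$ occur in this proof. For $s\in S_{[i,j]}$, put
\[
\varphi_{s,h}=\E\bigl(e(hs\alpha_{[j-2,j]})\mid\F_{[i+3,j-3]}\bigr).
\]
Expanding $F_s$ gives
\[
W_I-\omega_I=\sum_{s\in S_I}\sum_{0<|h|<H_s}z_{s,h}\,e(hs\alpha_{[i,i+2]}),
\qquad |z_{s,h}|\le20\psi(s)|\varphi_{s,h}|,
\]
where $z_{s,h}$ is $\F_{[i+3,j-3]}$-measurable.

Fix $i$, and take $n$ so large that all the coefficients in this row are $\F_{[i+3,n]}$-measurable. By~\eqref{eq:invariant}, the conditional density of $(X_i,X_{i+1},X_{i+2})$ given $\F_{[i+3,n]}$ is $O(N_i^{0.03})$. Applying \eqref{eq:left} to each part of the row, we obtain
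\begin{equation}\label{eq:first}
\sum_{\mathcal J\text{ in row }i}\E\Bigl|\sum_{I\in\mathcal J}(W_I-\omega_I)\Bigr|^2
\ll N_i^{0.28}\sum_{(s,h)\in\mathcal R_i}\psi(s)^2\,\E|\varphi_{s,h}|^2.
\end{equation}

Next fix $j$. The conditional density of $(X_{j-2},X_{j-1},X_j)$ given $\F_{[1,j-3]}$ has mean $1$ and is $O(N_j^{0.03})$, so its mean square is $O(N_j^{0.03})$. Jensen's inequality and the dual form of~\eqref{eq:right} give
\begin{equation}\label{eq:second}
\sum_{(s,h)\in\mathcal C_j}\E|\varphi_{s,h}|^2
\le\E\sum_{(s,h)\in\mathcal C_j}\bigl|\E\bigl(e(hs\alpha_{[j-2,j]})\mid\F_{[1,j-3]}\bigr)\bigr|^2
\ll N_j^{0.28}.
\end{equation}

For $s\in S_{[i,j]}$, Lemma~\ref{lem:sizes} gives $N_i^{0.28}\psi(s)^2\le N_j^{-1.72+o(1)}$. Sum \eqref{eq:first} over $i$, group the terms by $j(s)$, and apply~\eqref{eq:second}. The total is
\[
\ll\sum_{j\ge1}N_j^{-1.44+o(1)}\ll N^{-2/5}.
\]
For columns, interchange the two ends, using \eqref{eq:right} in the first step and the dual form of~\eqref{eq:left} in the second.
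\end{proof}

\begin{proposition}\label{prop:rare}
If $c$ is sufficiently small in terms of $\Sigma,p,R,K$, then
\[
\sum_{l\ge1}\bigl(\mu(E_l)+\mu(E'_l)\bigr)\ll N^{-2/5}.
\]
\end{proposition}

\begin{proof}
For $I=[i,j]$ and $0\le\sigma,\tau\le2$, put
\[
Z_I^{\sigma\tau}=\min\{1,f_{I,[i+\sigma,j-\tau]}\}.
\]
By \eqref{eq:r} and~\eqref{eq:w}, with $C_1=64A^2$, we have for every $n$
\begin{equation}\label{eq:growth}
\begin{aligned}
P_{[l,n]}&\le\exp\Bigl(C_1\sum_{i\in\{l-1,l\}}\sum_{\sigma,\tau}\sum_{j\ge i}Z^{\sigma\tau}_{[i,j]}\Bigr),\\
Q_{[n,l]}&\le\exp\Bigl(C_1\sum_{j\in\{l,l+1\}}\sum_{\sigma,\tau}\sum_{i\le j}Z^{\sigma\tau}_{[i,j]}\Bigr),
\end{aligned}
\end{equation}
where $i=0$ is omitted. Put $\delta=10^{-4}/C_1$, and fix an absolute constant $\kappa>0$ with $(1+1/(2\kappa))^\delta\ge e^3$.

Fix $i,\sigma,\tau$, let $\G_j=\F_{[i+\sigma,j]}$, and consider $I=[i,j]$ with $j\ge i+6$. We claim that
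\begin{equation}\label{eq:predict}
\E(Z_I^{\sigma\tau}\mid\G_{j-3})
\le2^6f_{I,[i+\sigma,j-3]}
=2^6\E(f_{I,[i,j-3]}\mid\G_{j-3})
\le2^9\E(W_I\mid\G_{j-3}).
\end{equation}
The first step follows from~\eqref{eq:tower}, since only six subintervals of $I$ have length greater than $|I|-3$, and each weight is at most $2$. The equality holds because every subinterval of $[i,j-3]$ has length at most $|I|-3$. For the last step, the product defining $f_{I,[i,j-3]}$ is the product defining $W_I$ times
\[
w_{[i+1,j-2]}\,w_{[i+2,j-2]}\,w_{[i+2,j-1]}\le8.
\]

By Lemma~\ref{lem:sizes}, each $2^9\omega_I$ is at most $\kappa/4$, and their sum over the row is $O(cL_i)$. Discard the intervals beyond the last nonempty $S_I$. We can partition the rest of the row into $u$ consecutive parts $\mathcal J$ with
\[
2^9\sum_{I\in\mathcal J}\omega_I\le\frac\kappa2,\qquad
u\le1+O(cL_i)\le1+\log_2N_i.
\]
The last inequality fixes the choice of $c$. Since $(x-\kappa/2)_+\le x^2/(2\kappa)$,
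\[
\Bigl(2^9\sum_{I\in\mathcal J}W_I-\kappa\Bigr)_+\ll\Bigl|\sum_{I\in\mathcal J}(W_I-\omega_I)\Bigr|^2.
\]
Apply Lemma~\ref{lem:concentration} with $V_j=2^9W_{[i,j]}$ and $y=\delta\log N_i$. Allowing for the six intervals with $j<i+6$, we find that
\[
\mu\Bigl(\sum_{j\ge i}Z^{\sigma\tau}_{[i,j]}>3\delta\log N_i+7\Bigr)
\ll N_i^{-2}+\sum_{\mathcal J\text{ in row }i}\E\Bigl|\sum_{I\in\mathcal J}(W_I-\omega_I)\Bigr|^2.
\]
By Proposition~\ref{prop:variance}, these probabilities sum over $i,\sigma,\tau$ to $O(N^{-2/5})$.

The same argument applies to the sums over $i$ with $j$ fixed. It uses $W'_I$ and the filtration $\F_{[i,j-\tau]}$, with $i$ decreasing. Outside a set of measure $O(N^{-2/5})$, both exponents in~\eqref{eq:growth} are therefore at most
\[
18C_1(3\delta\log N_{l+1}+7)\le\frac1{100}\log N_l
\]
for every $l$. None of the events $E_l,E'_l$ occurs there.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

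For large $N$, Lemma~\ref{lem:criterion} and Proposition~\ref{prop:rare} give $\mu(\bigcup_JD_J)\le1/2$. Outside this union, $g_J\le G_J<1$ for all $J$. By~\eqref{eq:goal}, the closed set
\[
\mathcal B=\{\alpha\in[0,1]:\|s\alpha-\gamma_s\|\ge\psi(s)\text{ for all }s\in S\}
\]
has measure at least $1/2$ for the law of $\alpha$ under $\mu$.

We have $2\Lambda_l\le N_l\le p^{L_l/K}$. By~\eqref{eq:invariant}, any prescribed values of $X_1,\ldots,X_n$ have probability at most
\[
\prod_{l\le n}2\Lambda_lp^{-L_l}\le p^{-(1-1/K)b_n}.
\]
A real interval of length $p^{-b_n}$ thus has measure at most $3p^{-(1-1/K)b_n}$. Since $b_{n+1}/b_n\to1$, the mass distribution principle gives
\[
\dim_H\mathcal B\ge1-1/K\ge1-\varepsilon.
\]
This proves Theorem~\ref{thm:main}.

\section{Proofs of Theorems~\ref{thm:finite} and~\ref{thm:infinite}}\label{sec:final}

\subsection{The lower bounds}
For Theorem~\ref{thm:finite}(i), choose a prime $p\mid a_1$. Apply Theorem~\ref{thm:main} with $R=2$, $\varepsilon=1/2$, and $N=\lceil\max\{N_0,\log_pX\}\rceil$. Every $s\le X$ satisfies
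\[
N+\log_ps\le2N\le2(N+v_p(s)).
\]
Hence some $\alpha$ satisfies $\|s\alpha-\gamma_s\|\ge c(2N)^{1-k}\gg(\log X)^{1-k}$ for all $s\in\Sigma$ with $s\le X$.

For Theorem~\ref{thm:infinite}, let $p$ divide every generator, and put $R=\max\{2,\log_pa_1,\ldots,\log_pa_k\}$. Then $\log_ps\le Rv_p(s)$ on $\Sigma$, so Theorem~\ref{thm:main} applies to every $s\in\Sigma$. For fixed $N$, the ratio $(N+\log_ps)/\log s$ is bounded on $\Sigma\setminus\{1\}$. The set in Theorem~\ref{thm:infinite} therefore has dimension at least $1-\varepsilon$ for every $\varepsilon>0$.

\subsection{Optimality}
Choose the targets independently and uniformly in $[0,1)$. Put
\[
\Sigma_n=\{s\in\Sigma:2^{n/2}<s\le2^n\}.
\]
Counting exponent vectors gives $|\Sigma_n|\ge c_0n^k$ for large $n$, where $c_0>0$ depends only on $\Sigma$. Let $\delta_n=2n^{1-k}/c_0$. For fixed $\beta$ and large $n$, the probability that $\|s\beta-\gamma_s\|>\delta_n$ for all $s\in\Sigma_n$ is
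\[
(1-2\delta_n)^{|\Sigma_n|}\le e^{-4n}.
\]
Sum this over the $4^n$ multiples $\beta$ of $4^{-n}$ in $[0,1)$ and apply the Borel--Cantelli lemma. We obtain targets such that, for all large $n$ and every real $\alpha$, some $s\in\Sigma_n$ satisfies
\[
\|s\alpha-\gamma_s\|\le\delta_n+2^{-n}\ll n^{1-k}.
\]
Taking $n=\lfloor\log_2X\rfloor$, and enlarging $C$ to cover bounded $X$, proves Theorem~\ref{thm:finite}(ii). The same targets give
\[
\liminf_{s\in\Sigma,\ s\to\infty}(\log s)^{k-1}\|s\alpha-\gamma_s\|<\infty
\]
for every $\alpha$, which proves the last assertion of Theorem~\ref{thm:infinite}.

\begin{thebibliography}{99}

\bibitem{Bad}
Dzmitry Badziahin.
\newblock On multiplicatively badly approximable numbers.
\newblock {\em Mathematika}, 59:31--55, 2013.

\bibitem{BH}
Dzmitry Badziahin and Stephen Harrap.
\newblock Cantor-winning sets and their applications.
\newblock {\em Adv. Math.}, 318:627--677, 2017.

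\bibitem{BV}
Dzmitry Badziahin and Sanju Velani.
\newblock Multiplicatively badly approximable numbers and generalised Cantor sets.
\newblock {\em Adv. Math.}, 228:2766--2796, 2011.

\bibitem{BW}
Alan Baker and Gisbert W\"ustholz.
\newblock Logarithmic forms and group varieties.
\newblock {\em J. Reine Angew. Math.}, 442:19--62, 1993.

\bibitem{BBMST}
Paul Balister, B\'ela Bollob\'as, Robert Morris, Julian Sahasrabudhe, and Marius Tiba.
\newblock On the Erd\H{o}s covering problem: the density of the uncovered set.
\newblock {\em Invent. Math.}, 228:377--414, 2022.

\bibitem{BC}
Tim Bedford and Roger M. Cooke.
\newblock Vines---a new graphical model for dependent random variables.
\newblock {\em Ann. Statist.}, 30:1031--1068, 2002.

\bibitem{BKS}
Jean Bourgain, Sergei V. Konyagin, and Igor E. Shparlinski.
\newblock Product sets of rationals, multiplicative translates of subgroups in residue rings, and fixed points of the discrete logarithm.
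\newblock {\em Int. Math. Res. Not.}, Art. ID rnn090, 2008.

\bibitem{BLMV}
Jean Bourgain, Elon Lindenstrauss, Philippe Michel, and Akshay Venkatesh.
\newblock Some effective results for $\times a\times b$.
\newblock {\em Ergodic Theory Dynam. Systems}, 29:1705--1722, 2009.

\bibitem{DLLY}
Xiangjun Dai, Huixi Li, Junfeng Li, and Shaoyun Yi.
\newblock On the moduli of distinct covering systems, 2026.
\newblock arXiv:2611.15110.

\bibitem{Fur}
Harry Furstenberg.
\newblock Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation.
\newblock {\em Math. Systems Theory}, 1:1--49, 1967.

\bibitem{Hough}
Bob Hough.
\newblock Solution of the minimum modulus problem for covering systems.
\newblock {\em Ann. of Math. (2)}, 181:361--382, 2015.

\bibitem{Kha}
R.~Z. Khas'minskii.
\newblock On positive solutions of the equation $Au+Vu=0$.
\newblock {\em Theory Probab. Appl.}, 4:309--318, 1959.

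\bibitem{Mon}
Hugh L. Montgomery.
\newblock The analytic principle of the large sieve.
\newblock {\em Bull. Amer. Math. Soc.}, 84:547--567, 1978.

\bibitem{Mos1}
Nikolay G. Moshchevitin.
\newblock Density modulo 1 of lacunary and sublacunary sequences: application of Peres--Schlag's construction.
\newblock {\em J. Math. Sci.}, 180:610--625, 2012.

\bibitem{Mos2}
Nikolay G. Moshchevitin.
\newblock On some open problems in Diophantine approximation, 2012.
\newblock arXiv:1202.4539.

\bibitem{PS}
Yuval Peres and Wilhelm Schlag.
\newblock Two Erd\H{o}s problems on lacunary sequences: chromatic number and Diophantine approximation.
\newblock {\em Bull. Lond. Math. Soc.}, 42:295--300, 2010.

\bibitem{Yu}
Kunrui Yu.
\newblock $p$-adic logarithmic forms and group varieties. III.
\newblock {\em Forum Math.}, 19:187--280, 2007.

\end{thebibliography}
\end{document}
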